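\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ot}{\widetilde O}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\title[Langevin dynamics for several hard particles]{Derivation of Langevin Dynamics for Several Hard Particles in a Nonzero Background Flow Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the motion of $N$ large hard particles in an ideal gas that carries a linear incompressible flow. The gas atoms collide elastically with the particles and may bounce between them any number of times. In dimension $d\ge3$, as the atom mass tends to zero, the particles converge in law to a nonequilibrium Langevin dynamics. Its friction and noise are coupled through a matrix computed from billiard scattering. For two particles the convergence holds up to their first contact. For any $N$ it holds while the configuration satisfies an explicit sparseness condition, and no stopping is needed if a repulsive potential keeps the particles far enough apart. The Langevin system with independent noises is not the limit at fixed particle radius. It is recovered when the radius is then sent to zero.
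\end{abstract}

\maketitle

\section{Introduction}

A heavy sphere in an ideal gas of light atoms is the classical mechanical model of Brownian motion. D\"urr, Goldstein, and Lebowitz~\cite{DGL} proved that the sphere follows Langevin dynamics in the limit of small atom mass $m$. Dobson, Legoll, Leli\`evre, and Stoltz~\cite{DLLS} gave the gas a mean velocity $Aq$ at the point $q$ and obtained the case $N=1$, $F=0$ of
\begin{equation}\label{naive}
dQ_i=V_i\,dt,\qquad M\,dV_i=F_i(Q)\,dt-\gamma(V_i-AQ_i)\,dt+\sigma\,dW_i,\qquad 1\le i\le N.
\end{equation}
They use \eqref{naive} with many particles in their simulations, but leave the derivation for $N\ge2$ open. They name two obstacles: atoms of every speed bounce between the particles, and the particles shade one another.

The rigorous results for several particles avoid this bouncing. Kusuoka and Liang~\cite{KL} and Liang~\cite{Liang} use smooth potentials that the atoms pass through, and Kotelenez~\cite{Kot} uses a mean field interaction. The more recent derivations~\cite{BGS,BL} concern one tagged particle. Coupled equations for two spheres in a hard sphere fluid were obtained formally in~\cite{PBH}. We know of no convergence theorem for two or more particles that reflect the atoms.

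We prove such a theorem for the bath of~\cite{DLLS}. The limit is
\begin{equation}\label{sde}
\begin{split}
dQ&=V\,dt,\\
M\,dV&=F(Q)\,dt-\gamma\big[K(Q)(V-AQ)-H(Q)\big]\,dt+\sigma K(Q)^{1/2}\,dW,
\end{split}
\end{equation}
where $Q,V\in\RR^{Nd}$, $AQ=(AQ_1,\dots,AQ_N)$, and $W$ is a standard Brownian motion in $\RR^{Nd}$. The constants $\gamma$ and $\sigma$ are those of one particle. The matrix $K$ and the vector $H$ are averages over the trajectories of an atom among fixed particles.

The difficulty is that the pressure on a particle has order $m^{-1/2}$, while the friction has order one. A positive fraction of the atoms recollide. Their mean effect must therefore be computed with relative error $o(m^{1/2})$, along trajectories that depend chaotically on the path of the particles. We show that most trajectories can be predicted to this precision from the state of the particles when the atom arrives. This turns the fluctuating force into a martingale. The mean force is then obtained from Liouville's theorem.

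The comparison with frozen scatterers goes back to~\cite{KL}. Our stability estimate uses a finite difference version of the monotone quadratic form of dispersing billiards~\cite{Sinai,Woj}. The sparseness condition is in the spirit of Ikawa's summability condition~\cite{Ikawa}, but it allows one particle to eclipse another.

Section~\ref{sec:model} describes the model, states the main result, Theorem~\ref{thm:main}, and lists what remains open. The proofs are in the Appendices.

\section{Model for several particles in a background flow}\label{sec:model}

\subsection{Heat bath and mechanical process}

Let $d\ge3$ and fix $T>0$. The \emph{particles} are $N$ balls of radius $R$ and mass $M$. Their state is $Z=(Q,V)$, and $Z(0)$ is deterministic. Between collisions, $dQ=V\,dt$ and $M\,dV=F(Q)\,dt$.

The \emph{atoms} are points of mass $m$. As in~\cite{DLLS}, they obey $dq=v\,dt$, $dv=Av\,dt$ between collisions. We put $\eps=m^{1/2}$ and $w=\eps(v-Aq)$, so that
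\begin{equation}\label{flight}
\dot q=Aq+w/\eps,\qquad \dot w=0.
\end{equation}
At time zero the points $(q,w)$ form a Poisson field of intensity $\lambda\eps^{-1}f(w)\,dq\,dw$ outside the particles.

Suppose an atom reaches the point $q=Q_i+Rn$, where $|n|=1$, with $g=-(w+\eps Aq-\eps V_i)\cdot n>0$. The elastic collision rule is
\begin{equation}\label{coll}
w'=w+2\chi g\,n,\qquad MV_i'=MV_i-2\chi\eps g\,n,\qquad \chi=\frac{M}{M+m}.
\end{equation}
Simultaneous collisions, if they occur, are carried out one at a time in a fixed order. We call the resulting path $Z_m$ of the particles the \emph{mechanical process}. We assume:
\begin{itemize}
\item[(H1)] $f(w)=f(|w|)$ is a bounded probability density, nonincreasing in $|w|$, with a finite fourth moment.
\item[(H2)] $\operatorname{tr}A=0$, and $A$ has no eigenvalue $i\omega$ with $\omega$ real and $|\omega|\ge2\pi/T$.
\end{itemize}
Shear and elongational flows satisfy (H2) for every $T$. With $S_{d-1}$ the area of the unit sphere, the one-particle coefficients are
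\[
\gamma=\frac{4\lambda R^{d-1}S_{d-1}}{d}\Phi_1,\qquad
\sigma^2=\frac{4\lambda R^{d-1}S_{d-1}}{d}\Phi_3,\qquad
\Phi_j=\frac12\int|w_1|^jf(w)\,dw.
\]

\subsection{Scattering by fixed particles}

Fix the balls at $Q$ and send in a billiard trajectory of unit speed along the line $z+\RR p$, where $|p|=1$ and $z\perp p$. Its $k$th collision is with ball $i_k$ and has outward normal $n_k$. It changes the velocity by $J_kn_k$, with $J_k\ge0$. Let $\hat n_k\in\RR^{Nd}$ have $n_k$ in block $i_k$ and zeros elsewhere. We define
\[
P=\sum_kJ_k\hat n_k,\qquad Y=R\sum_kJ_k\,n_k\cdot An_k,
\]
\begin{equation}\label{KH}
K(Q)=\frac1{c_*}\iint P\otimes P\,dz\,dp,\qquad H(Q)=\frac1{c_*}\iint YP\,dz\,dp,
\end{equation}
where $c_*=\frac4dR^{d-1}S_{d-1}\int(p\cdot\nu)_+^3\,dp$ for any unit vector $\nu$. For one particle, $K=I$ and $H=0$.

For $i\ne j$ let $d_{ij}=|Q_i-Q_j|-2R$. Let $\Sigma_{ij}$ be the set of unit vectors pointing from a point of ball $i$ to a point of ball $j$. It is a spherical cap of angular radius $\arcsin(2R/|Q_i-Q_j|)$. For $i\ne j\ne k$, with $k=i$ allowed, set
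\[
\kappa_{ijk}=\operatorname{dist}(\Sigma_{ij},\Sigma_{jk})\,\frac{\min(d_{ij},d_{jk})}{R}.
\]
Let $\Gamma(Q)$ be the matrix indexed by ordered pairs of distinct particles, with entries $\Gamma_{(i,j),(j,k)}=(1+\kappa_{ijk})^{-(d-5/2)}$ and zeros elsewhere.

\begin{definition}
A configuration $Q$ is \emph{admissible} if the closed balls are disjoint, the spectral radius of $\Gamma(Q)$ is less than one, and from each center there is a half-line that misses the other balls. We write $\cU$ for the set of admissible configurations.
\end{definition}

\begin{proposition}\label{prop:coef}
\begin{enumerate}
\item[(i)] The set $\cU$ is open. If $N\le2$, it contains every configuration of disjoint balls. If $N\ge3$, it contains every configuration whose centers are at mutual distances at least $N^{2N}R$.
\item[(ii)] $K$ and $H$ are finite and continuous on $\cU$, and $K$ is positive definite.
\item[(iii)] Let the centers be at mutual distances at least $D$, where $D>2R$ if $N=2$ and $D\ge N^{2N}R$ if $N\ge3$. Then
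\[
|K-I|+|H|/R\le C\big(R/(D-2R)\big)^{(d-1)/2},
\]
where $C$ depends only on $d$, $N$, $A$ and a lower bound for $D/R-2$.
\item[(iv)] If $N=2$ and $\nu$ is the direction of the line of centers, then $\nu\cdot K_{12}(Q)\nu<0$ for every $Q\in\cU$.
\end{enumerate}
\end{proposition}

The constant $N^{2N}$ is a worst case bound. For example, in $d=3$ an equilateral triangle of side $5R$ is admissible, since the row sums of $\Gamma$ are below $0.9$.

\subsection{Convergence results}

Let $\cO\subset\cU$ be open, let $Q(0)\in\cO$, and let $F$ be locally Lipschitz on $\cO$. For a path $Z$ we define
\[
\varrho(Z)=|Q|+|V|+\frac1{\operatorname{dist}(Q,\cO^c)},\qquad T_L=T\wedge\inf\{t:\varrho(Z(t))\ge L\}.
\]

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $N\ge1$, and assume (H1) and (H2). For each $L>\varrho(Z(0))$, equation \eqref{sde} has a solution $Z$ up to $T_L$, unique in law. With probability tending to one as $m\to0$, the mechanical process is well defined up to its own time $T_L$. For all but countably many such $L$,
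\[
Z_m(\cdot\wedge T_L)\longrightarrow Z(\cdot\wedge T_L)\qquad\text{as }m\to0,
\]
in law for the Skorokhod topology on $[0,T]$.
\end{theorem}

For $N=1$ and $F=0$ the limit is the one found in~\cite{DLLS}. For $N=2$ the theorem describes the particles up to their first contact. By Proposition~\ref{prop:coef}(iv), their noises are negatively correlated along the line of centers at every separation. Hence \eqref{naive} is not the limit of the mechanical process. It arises in a second limit.

\begin{corollary}\label{cor}
Let $D$ be as in Proposition~\ref{prop:coef}(iii), and let $\cO$ be the set where all distances between centers exceed $D$. Let $F=-\nabla E$, where $E\in C^2(\cO)$ is nonnegative and tends to infinity at every point of $\partial\cO$. Under the hypotheses of Theorem~\ref{thm:main}, $Z_m$ converges in law to the solution of \eqref{sde} on all of $[0,T]$. If then $R\to0$ with $D$, $E$ and $\lambda R^{d-1}$ fixed, this solution converges in law to the solution of \eqref{naive}.
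\end{corollary}

\subsection{Limitations}

The complete statement would cover every configuration of disjoint balls in every dimension $d\ge2$, and would continue through collisions between the particles. We have not proved it. The spectral condition and the restriction $d\ge3$ ensure that, with high probability, no atom makes more than $O(\log(1/m))$ flights between particles. Our estimates do not give this for dense clusters or in the plane, and they degenerate at contact.

Compared with~\cite{DLLS}, we also assume that $f$ is bounded and we impose the eigenvalue condition in (H2). The first excludes very slow atoms, and the second prevents the flow from bringing atoms back. Indeed, if $d=3$ and $A$ has eigenvalues $\pm i\omega$, an atom whose $w$ lies in the corresponding invariant plane returns to its starting point after time $2\pi/\omega$, however fast it is. The argument against recollisions in Appendix~C of the 2012 preprint of~\cite{DLLS} does not address such returns.

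\appendix

\section{Convergence in the small mass limit}\label{app:setup}

We stop the mechanical process when its velocity becomes too irregular. Until then each atom follows an approximate billiard trajectory, and Appendix~\ref{app:stab} shows that most of these are stable. Appendix~\ref{app:coef} treats the coefficients and Appendix~\ref{app:mean} the mean force. Appendix~\ref{app:reg} shows that the extra stopping is unlikely, and Appendix~\ref{app:limit} identifies the limit.

Fix $L$. Let $\cK\subset\cO$ be a compact neighborhood of $\{Q:\varrho(Q,0)\le L\}$. Choose $\rho$ so that the balls lie in $B(0,\rho-1)$ whenever $Q\in\cK$. Constants $c,C$ may depend on $L$, and $\eps$ is always small. We put $\Lambda=\log(1/\eps)$. We write $X\preccurlyeq Y$, or $X=\Ot(Y)$, when $|X|\le C\Lambda^CY$.

By compactness there are $\beta\in(0,d-\frac52)$ and $c_0>0$ with the following property. If $\tilde\kappa_{ijk}=(\kappa_{ijk}-c_0)_+$, the matrix with entries $(1+\tilde\kappa_{ijk})^{-\beta}$ has spectral radius less than one for all $Q\in\cK$. We set $\alpha=\min(d-1-\beta,2)>\frac32$, and fix $\zeta\in(0,\frac1{100})$ such that
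\begin{equation}\label{zeta}
(\tfrac43-2\zeta)\alpha>2.
\end{equation}

\subsection{Entry data}

Write $w=rp$ with $r=|w|$, and set $r_0=\eps^{3/5}$ and $r_1=\eps^{-2/3}$. The free flight \eqref{flight} is $e^{tA}q+\eps^{-1}\Psi_tw$, where $\Psi_t=\int_0^te^{sA}ds$. By (H2) there is $T_1>T$ such that $|\Psi_tw|\ge c|t|r$ for $|t|\le T_1$. Thus a flight with $r\ge cr_0$ crosses $B(0,3\rho)$ along a nearly straight line in time $O(\eps/r)$, and it does not return within time $T_1$.

The expected number of atoms with $r\notin[r_0,r_1]$ whose free flight visits $B(0,\rho)$ before $T_1$ is at most
\[
\frac C\eps\int_{r\notin[r_0,r_1]}\Big(1+\frac r\eps\Big)f\,dw\le C\eps^{-2}r_0^{d+1}+C\int_{r>r_1}r^4f\,dw\longrightarrow0.
\]
We therefore keep only the atoms with $r\in[r_0,r_1]$.

Consider the cylinder $\{z+ap:z\perp p,\ |z|\le2\rho,\ |a|\le2\rho\}$. An atom $x$ \emph{enters} at time $t_x=0$ if it starts in its cylinder. It enters at time $t_x\in(0,T+\eps]$ if its free flight crosses the face $a=-2\rho$ at that time. Other atoms do not reach the particles before $T+\eps$. In the two cases, Lebesgue measure on initial states becomes
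\begin{equation}\label{dx}
dx=da\,dz\,dw,\qquad dx=(r/\eps+Aq\cdot p)\,dt\,dz\,dw,
\end{equation}
respectively. The entering atoms form a Poisson process $\cN$ of intensity
\[
\mu(dx)=\lambda\eps^{-1}G(r)\,dx,\qquad G=f\one_{[r_0,r_1]}.
\]
We use the filtration generated by the atoms with $t_x\le t$.

\subsection{Motions and encounters}

We describe an atom in units where its speed is one. A set of \emph{data} consists of
\[
Q\in\cK,\quad|V|\le L+1,\quad0\le\eta\le\eps^{1/3},\quad\eps^{4/3}\le\delta\le\eps^{1/3},\quad|p_0|=1,\quad|a|\le2\rho.
\]
At time $s$ the \emph{reference balls} have centers $Q_i+\eta sV_i$.

\begin{definition}
Let $z\perp p_0$ and $|z|\le2\rho$. A \emph{motion} from $z$ is a trajectory $(q,p)$ that starts at $(z+ap_0,p_0)$, is followed until it leaves $B(0,3\rho)$, and has the following properties.
\begin{itemize}
\item Between collisions $p$ is constant and $dq/ds=p+\eta'Aq$, where $|\eta'-\eta|\le\delta/\Lambda$.
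\item It is reflected by $N$ moving balls. For $s\le\Lambda^2$, their centers and velocities are within $\delta/\Lambda$ of those of the reference balls.
\item A collision with normal $n$ and relative velocity $u$ adds $Jn$ to $p$, where $J=-2\chi\,u\cdot n>0$ and $|\chi-1|\le\delta/\Lambda$.
\end{itemize}
The \emph{reference motion} is the one with no deviations. An \emph{encounter} is a maximal run of consecutive collisions with the same ball.
\end{definition}

\begin{lemma}\label{lem:enc}
Consider an encounter that starts before $s=\Lambda^2/2$ with $|p|\in[\frac12,2]$. Either it is a single collision, or its duration and the sum of its $J$'s are at most $C\delta/\Lambda$.
\end{lemma}

\begin{proof}
Let $y$ and $u$ be the position and velocity of the atom relative to the ball, and let $U$ be the velocity of the ball. Let the first collision have time $s_0$ and impulse $J_0$. Just before a time $s>s_0$ we have
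\begin{equation}\label{virial}
y\cdot u=-\frac{RJ_0}{2\chi}+\int_{s_0}^s\big(|u|^2+O(\eta')\big)+R\sum J-\int y\cdot dU,
\end{equation}
where the sum runs over the collisions so far, including the first. Let $s$ be the time of a later collision of the encounter. By induction on these collisions, $s-s_0$ is bounded and $|u|$ is of order one. Integration by parts bounds the last integral by $C\delta/\Lambda$. Hence
\[
0\ge y\cdot u\ge c(s-s_0)+\frac R3\sum J-\frac{C\delta}\Lambda .
\]
This bounds the elapsed time and the earlier impulses. It also bounds the new impulse, which equals $-2\chi\,y\cdot u/R$.
\end{proof}

\subsection{The stopped process}

Let $\tau$ be the first time at which $t=T$, or $\varrho(Z)\ge L$, or infinitely many collisions have occurred, or the bound
\begin{equation}\label{modulus}
|V(t)-V(t')|\le\eps^{-\zeta}(|t-t'|+\eps)^{1/3}
\end{equation}
fails for some earlier $t'$. After $\tau$ we prescribe $V(t)=e^{-C(t-\tau)}V(\tau)$, with $C$ large enough that $Q$ stays in $\cK$, and we reflect the atoms with $\chi=1$. From now on $Z$ denotes this adapted path.

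A \emph{tracer} is an atom that is reflected by the path $Z$ with $\chi=1$ and does not act on it. We use tracers only when $V$ has finitely many jumps. They are then well defined, because between jumps the squared distance to a center is strictly convex along a flight. To the speed $r$ we attach
\[
\eta=\eps/r,\qquad\delta(r)=\eps^{4/3-2\zeta}(1+r^{-4/3}).
\]

\begin{lemma}\label{lem:speed}
Consider an atom or tracer with initial speed $r\in[cr_0,Cr_1]$.
\begin{enumerate}
\item[(i)] Each encounter changes $|w|$ by $O(\eps)$, and $|w|$ stays within a constant factor of $r$ on $[0,T_1]$. For tracers this also holds backward in time.
\item[(ii)] In the variables $s=(t-t_x)/\eta$ and $p=w/r$, its trajectory is a motion for the \emph{entry data} $Z(t_x-)$, $\eta$, $\delta(r)$.
\item[(iii)] This motion and the corresponding reference motion are also motions for the \emph{frozen data} $Q(t_x)$, $V=0$, $\eta=0$, $\delta=\eps^{1/3}$.
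\end{enumerate}
\end{lemma}

\begin{proof}
We argue collision by collision. While (i) holds, the jumps of $V$ are $O(\eps r_1)=O(\eps^{1/3})$. So $Z$ satisfies \eqref{modulus} at all times, up to a constant factor. Over a time $\eta\Lambda^2$, the deviations from uniform motion in the scaled variables are at most
\[
C\Lambda^2\eta\,\eps^{-\zeta}(\eta\Lambda^2+\eps)^{1/3}\le\delta(r)/\Lambda.
\]
This proves (ii), and the same bound holds from any starting time. Part (iii) follows from $\eta\le C\eps^{2/5}$.

By \eqref{coll},
\begin{equation}\label{energy}
|w'|^2-|w|^2=4\chi\eps g\,n\cdot(V_i-Aq)-4\chi(1-\chi)g^2.
\end{equation}
By Lemma~\ref{lem:enc}, the sum of $g$ over an encounter is $O(|w|)$. So an encounter changes $|w|$ by $O(\eps)$. Successive encounters are separated by a time at least $c\eps/|w|$, and Gronwall's lemma gives (i). The backward motion has the same form with $-A$ in place of $A$.
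\end{proof}

In particular, each atom gives a finite total impulse, so $V(\tau)$ is defined as a limit even if collisions accumulate at $\tau$.

\section{Stability of billiard trajectories}\label{app:stab}

This appendix is deterministic. We write $|\cdot|$ for Lebesgue measure on the disc of starting points $z$.

\begin{proposition}\label{prop:stab}
To each set of data one can attach a set $\cB$ and a function $e(z)\in[0,1]$, both Borel in $z$ and the data, such that $e=1$ on $\cB$,
\[
|\cB|\preccurlyeq\delta^\alpha,\qquad\int e\,dz\preccurlyeq\delta,
\]
and the following hold.
\begin{enumerate}
\item[(a)] If $z\notin\cB$, every motion from $z$, or initial part of one, has at most $C\Lambda$ encounters and lasts at most $C\Lambda$.
\item[(b)] If $e(z)<1$, all motions from $z$ hit the same balls in the same order, and their encounters are single collisions. Their collision times, points, normals and impulses agree up to $\Ot(e(z))$.
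\end{enumerate}
\end{proposition}

\subsection{Chains}

An \emph{itinerary} is a sequence $\omega=(i_1,\dots,i_\ell)$ of balls with $i_k\ne i_{k+1}$. We set
\[
\tilde\kappa_k=\tilde\kappa_{i_{k-1}i_ki_{k+1}},\qquad\Theta(\omega)=\prod_{k=2}^{\ell-1}(1+\tilde\kappa_k).
\]
By the choice of $\beta$, uniformly on $\cK$,
\begin{equation}\label{sum}
\sum_{\omega\text{ of length }\ell}\Theta(\omega)^{-\beta}\le Ce^{-c\ell}.
\end{equation}
We call $\omega$ \emph{long} if $\Theta(\omega)>1/\delta$, and \emph{regular} if no proper prefix of it is long. A regular itinerary has $\Theta\le C/\delta$, and hence $\ell\le C\Lambda$.

Let $\xi(\theta;q,p)$ solve $d\xi/d\theta=p+\eta A\xi$ with $\xi(0)=q$. A \emph{chain} from $z$ consists of a regular itinerary and a sequence $(s_k,q_k,p_k,n_k,J_k)$, $1\le k\le\ell$. We put $s_0=0$ and $q_0=z+ap_0$. We require $\theta_k=s_k-s_{k-1}\in[0,10\rho]$, $|n_k|=1$, $J_k\ge0$, and
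\begin{equation}\label{chain}
\begin{gathered}
q_k=Q_{i_k}+\eta s_kV_{i_k}+Rn_k,\qquad|q_k-\xi(\theta_k;q_{k-1},p_{k-1})|\le\delta,\\
|p_k-p_{k-1}-J_kn_k|\le\delta,\qquad\big|J_k+2\big(p_{k-1}+\eta(Aq_k-V_{i_k})\big)\cdot n_k\big|\le\delta.
\end{gathered}
\end{equation}
The flights of a chain may pass through balls. A chain is \emph{tangent} if $J_\ell=0$.

From \eqref{chain},
\begin{equation}\label{pnorm}
|p_k|^2-|p_{k-1}|^2=-2\eta J_k(Aq_k-V_{i_k})\cdot n_k+O(\delta).
\end{equation}
Hence $|p_k|=1+o(1)$. For $k\ge2$ we have $\theta_k\ge d_{i_{k-1}i_k}-o(1)$, and $p_{k-1}$ is within $o(1)$ of $\Sigma_{i_{k-1}i_k}$. For $1<k<\ell$ it follows that
\[
J_k\ge\operatorname{dist}(\Sigma_{i_{k-1}i_k},\Sigma_{i_ki_{k+1}})-o(1).
\]

For two chains we write $\Delta$ for a difference and a bar for an average. If they have the same itinerary, the bounds above give
\begin{equation}\label{geom}
\bar J_k\min(\bar\theta_k,\bar\theta_{k+1})\ge R\tilde\kappa_k,\qquad\text{and }\bar J_k\ge c\text{ if }\tilde\kappa_k>0.
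\end{equation}

\begin{lemma}\label{lem:two}
Consider two chains with the same data and the same itinerary $\omega$. Let $X_k$ be the largest of $|\Delta z|$ and of $|\Delta s_j|,|\Delta q_j|,|\Delta p_j|,|\Delta n_j|,|\Delta J_j|$ for $j\le k$. Then
\[
\text{\rm(i)}\ \ X_k\preccurlyeq|\Delta n_k|+\delta,\qquad\quad
\text{\rm(ii)}\ \ |\Delta z|\preccurlyeq\frac{|\Delta n_\ell|}{\Theta(\omega)}+\delta.
\]
\end{lemma}

\begin{proof}
Put $\delta_k=\delta+\eta X_k$. Subtracting \eqref{chain} and \eqref{pnorm} for the two chains gives, for $j\le k$ and up to errors $\Ot(\delta_k)$,
\begin{equation}\label{diff}
\begin{gathered}
\Delta q_j-\Delta q_{j-1}=\Delta(\theta_jp_{j-1}),\qquad\Delta q_j=R\Delta n_j,\qquad\Delta p_j-\Delta p_{j-1}=\Delta(J_jn_j),\\
\Delta J_j=-2\Delta(p_{j-1}\cdot n_j)=2\Delta(p_j\cdot n_j),\qquad\Delta|p_j|^2=0.
\end{gathered}
\end{equation}
We also have the exact identities
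\[
\Delta p\cdot\Delta(\theta p)=\bar\theta|\Delta p|^2+\tfrac12\Delta\theta\,\Delta|p|^2,\qquad\Delta n\cdot\Delta(Jn)=\bar J|\Delta n|^2.
\]
Define
\[
S_k^-=\sum_{j\le k}\bar\theta_j|\Delta p_{j-1}|^2+\sum_{j<k}R\bar J_j|\Delta n_j|^2,\qquad S_k^+=S_k^-+R\bar J_k|\Delta n_k|^2.
\]
We add up the increments of $\Delta p\cdot\Delta q$ over flights and collisions, starting from $\Delta p_0=0$. This gives
\begin{equation}\label{form}
S_k^-=R\Delta p_{k-1}\cdot\Delta n_k+\Ot(X_k\delta_k),\qquad S_k^+=R\Delta p_k\cdot\Delta n_k+\Ot(X_k\delta_k).
\end{equation}

\emph{Proof of (i).} Let $\Delta_*=\max_{j<k}|\Delta p_j|$. Since $\Delta_*^2\le CS_k^-$, \eqref{form} gives
\[
\Delta_*\preccurlyeq|\Delta n_k|+(X_k\delta_k)^{1/2}.
\]
For $1\le j<k$ we have $|\Delta J_j|\le|\Delta(J_jn_j)|\preccurlyeq\Delta_*+\delta_k$. By \eqref{diff}, the component of $\Delta q_j$ along $p_j$ is then $\Ot(\Delta_*+\delta_k)$. For $j=0$ this component is zero. The first relation in \eqref{diff}, projected orthogonally to $p_j$, controls the other components. Together these give
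\[
|\Delta q_j|\le|\Delta q_{j+1}|+\Ot(\Delta_*+\delta_k),\qquad0\le j<k.
\]
We sum over $j$ and read the remaining differences from \eqref{diff}. The result is
\[
X_k\preccurlyeq|\Delta n_k|+(X_k\delta_k)^{1/2}+\delta_k.
\]
Since $\eta\le\eps^{1/3}$, this implies (i).

\emph{Proof of (ii).} Let $\tilde\kappa_k>0$. By (i) and \eqref{geom}, $X_k^2\preccurlyeq S_k^++\delta^2$. By Young's inequality, the errors in \eqref{form} are therefore at most some $\mathcal E\le S_k^+/\Lambda+\Ot(\delta^2)$. Now \eqref{form} and \eqref{geom} give
\begin{align*}
\tilde\kappa_k(S_k^--\mathcal E)_+^2&\le\bar\theta_k|\Delta p_{k-1}|^2\cdot R\bar J_k|\Delta n_k|^2\le S_k^-(S_k^+-S_k^-),\\
\tilde\kappa_k(S_k^+-\mathcal E)_+^2&\le R\bar J_k|\Delta n_k|^2\cdot\bar\theta_{k+1}|\Delta p_k|^2\le S_k^+(S_{k+1}^--S_k^+).
\end{align*}
Using $(S-\mathcal E)_+^2\ge S(S-2\mathcal E)$ in both lines, we get
\begin{equation}\label{growth}
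(1+C/\Lambda)\,S_{k+1}^-\ge(1+\tilde\kappa_k)^2S_k^--\Ot(\delta^2).
\end{equation}
This also holds when $\tilde\kappa_k=0$, since the sums increase.

If every $\tilde\kappa_k$ vanishes, (ii) follows from (i). Otherwise let $k$ be the first index with $\tilde\kappa_k>0$. We iterate \eqref{growth} at most $C\Lambda$ times and find
\[
|\Delta z|^2\preccurlyeq S_k^++\delta^2\le S_{k+1}^-+\delta^2\preccurlyeq\Theta(\omega)^{-2}S_\ell^-+\delta^2.
\]
Finally $S_\ell^-\preccurlyeq(|\Delta n_\ell|+\delta)^2$ by (i).
\end{proof}

\begin{lemma}\label{lem:cover}
Fix a regular itinerary $\omega$. Consider either all tangent chains with this itinerary, or all chains with this itinerary for which one coordinate of $n_\ell$ has a prescribed value. Their starting points form a set of measure $\Ot(\delta\,\Theta(\omega)^{-(d-2)})$.
\end{lemma}

\begin{proof}
Put $\delta'=\delta\Theta(\omega)\le C$. It suffices to cover the last normals by $O(\delta'^{-(d-2)})$ sets of diameter $\Ot(\delta')$. Indeed, by Lemma~\ref{lem:two}(ii), each such set corresponds to starting points in a ball of radius $\Ot(\delta)$. For a prescribed coordinate the cover exists because the normals lie on a $(d-2)$-sphere.

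For tangent chains write $p=p_{\ell-1}$ and $n=n_\ell$, so that $p\cdot n=o(1)$. Divide the pairs $(p,n)$ into finitely many cells of small diameter $c_1$. In a given cell, $p$ and $n$ are within $Cc_1$ of orthonormal vectors $\nu_1$ and $\nu_2$. Let $\perp$ denote the projection onto $\{\nu_1,\nu_2\}^\perp$.

Take two tangent chains in this cell. By Lemma~\ref{lem:two}(i), the terms $\Ot(\delta_\ell)$ and $\Ot((X_\ell\delta_\ell)^{1/2})$ are at most $c_1|\Delta n|+\Ot(\delta)$. From $\Delta n\cdot\bar n=0$ and $\Delta(p\cdot n)=\Ot(\delta_\ell)$ we get
\[
|\Delta n\cdot\nu_2|\le Cc_1|\Delta n|,\qquad|\Delta n\cdot\nu_1|\le|\Delta p|+Cc_1|\Delta n|+\Ot(\delta).
\]
From $\Delta p\cdot\bar p=\Ot(\delta_\ell)$ we get $|\Delta p\cdot\nu_1|\le Cc_1|\Delta p|+\Ot(\delta_\ell)$. Thus \eqref{form} yields
\[
c|\Delta p|^2\le S_\ell^-\le C|\Delta p|\big(c_1|\Delta n|+|\Delta n^\perp|\big)+\Ot(X_\ell\delta_\ell).
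\]
For small $c_1$, these bounds combine to $|\Delta n|\le C|\Delta n^\perp|+\Ot(\delta)$. We obtain the cover by dividing the range of $n^\perp$, a bounded subset of $\RR^{d-2}$, into cubes of side $\delta'$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:stab}}

Let $\cB$ be the set of starting points of chains with a long itinerary. By \eqref{sum} there are $O(\delta^{-\beta})$ regular long itineraries. By Lemma~\ref{lem:two}(ii), each contributes a set of diameter $\Ot(\delta)$. Hence $|\cB|\preccurlyeq\delta^{d-1-\beta}\le\delta^\alpha$.

The encounters of a motion form a chain as long as their itinerary is regular. To see this, use the time, normal and impulse of the first collision of each encounter, and the value of $p$ after its last collision. By Lemma~\ref{lem:enc}, the errors in \eqref{chain} are $O(\delta/\Lambda)$. If $z\notin\cB$, the itinerary thus never becomes long. This proves (a).

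Let $\cT$ consist of the starting points of tangent chains, together with those $z$ for which $q_0$ is inside a reference ball or within $\delta$ of one. The points with $q_0$ at depth greater than $\delta$ inside a ball start no motion. We give them $e=0$, unless they lie in $\cB$, and disregard them from now on. The points with $q_0$ within $\delta$ of a sphere have measure $O(\delta)$, since $d\ge3$. As $\beta<d-2$, Lemma~\ref{lem:cover} and \eqref{sum} give $|\cT|\preccurlyeq\delta$. We put $e=1$ on $\cB\cup\cT$.

Now let $z\notin\cB\cup\cT$. A \emph{kicked orbit} from $z$ depends on vectors $b_k,b_k'$ of norm at most $C_2\delta/\Lambda$, where $C_2$ is a large constant. At step $k$ it follows $\xi(\,\cdot\,;q_{k-1}+b_k,p_{k-1})$ until it meets a reference ball other than $i_{k-1}$. It is reflected there with $\chi=1$, and $b_k'$ is added to $p$. It ends if it meets no such ball within time $10\rho$. Kicked orbits are chains.

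Along a flight of a kicked orbit, continued through the balls, the least distance to a center other than that of $i_{k-1}$ is never in $[R-\delta/2,R+\delta/2]$. Otherwise the point of closest approach would give a tangent chain. So each flight misses such a ball by at least $\delta/2$, or cuts it to a depth of at least $\delta/2$. In the second case its normal speed at the sphere is at least $c\delta^{1/2}$.

It follows that the next ball is locally constant in the kicks, and that the collision depends continuously on them. The kicks range over a convex set. By induction, all kicked orbits from $z$ have the same itinerary $\omega(z)$, and their last normals form a connected set. We define $e(z)$ as the minimum of $1$ and of $\delta$ plus the diameter of this set, with diameter zero for the empty itinerary.

Each coordinate of the last normal ranges over an interval. By Fubini's theorem and Lemma~\ref{lem:cover}, the integral of the length of this interval over $\{z:\omega(z)=\omega\}$ is $\Ot(\delta\Theta(\omega)^{-(d-2)})$. Summing over $\omega$ gives $\int e\,dz\preccurlyeq\delta$.

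It remains to show that every motion from $z$ has the collision times, normals and values of $p$ of a kicked orbit. Part (b) then follows from Lemma~\ref{lem:two}(i). Suppose this holds for $k-1$ collisions. Since $J_{k-1}\ge c\delta^{1/2}$, Lemma~\ref{lem:enc} excludes a second collision with ball $i_{k-1}$. The next flight and the moving balls are within $O(\delta/\Lambda)$ of the kicked flights and the reference balls. Because of the margin $\delta/2$, the motion hits the same ball $i_k$, or none.

Let $s_k$ and $n_k$ be the time and normal of this collision. Choose $b_k=O(\delta/\Lambda)$ so that the kicked flight is at $Q_{i_k}+\eta s_kV_{i_k}+Rn_k$ at time $s_k$. Its normal speed there is at least $c\delta^{1/2}$ in absolute value, so it is incoming, as the motion is. Then choose $b_k'=O(\delta/\Lambda)$ to match $p_k$. The constants in these bounds do not depend on $k$ or $C_2$.

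All the sets used are countable unions of projections of compact sets, and the diameter is a supremum of continuous functions over a compact set of kicks. This gives the measurability.\qed

\section{Properties of the coefficients}\label{app:coef}

\begin{proof}[Proof of Proposition~\ref{prop:coef}]
(i) The three conditions defining $\cU$ are open. For $N=2$ we have $\kappa_{121}=\kappa_{212}>0$, so the spectral radius is less than one. The half-line pointing away from the other ball misses it.

Let $N\ge3$, with distances at least $N^{2N}R$. The caps $\Sigma_{ij}$ have angular radius at most $\pi N^{-2N}\le\pi/(4N)$. Seen from one center, the other balls therefore cannot cover a great circle of directions.

Among $N+1$ consecutive letters of an itinerary, one is repeated. The centers between the two occurrences form a closed polygon, whose total turning angle is at least $2\pi$. So the polygon turns by at least $\pi/N$ at one of the $N-1$ interior letters. At that letter the two caps are at distance at least $2\sin(\pi/4N)\ge1/N$, and $1+\kappa\ge N^{2N-1}$. The row sums of $\Gamma^{N-1}$ are thus at most $(N-1)^{N-1}N^{-N+1/2}<1$.

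(ii) Apply Proposition~\ref{prop:stab} with frozen data and let $\eps$ vary. Part (a) shows that the number $\ell$ of collisions has exponential tails under $dz\,dp$, locally uniformly on $\cU$. Since $|P|+|Y|\le C\ell$, the integrals \eqref{KH} converge uniformly. The trajectories for $Q$ and for $Q'$ are both motions when $|Q-Q'|\le\delta/\Lambda$, so part (b) gives continuity.

Near a half-line from $Q_i$ that misses the other balls, there is an open set of trajectories with exactly one collision, on ball $i$. Their normals fill an open subset of the sphere. So a vector in the kernel of $K$ has zero $i$th block, for every $i$.

(iii) Let $\Theta_0$ be defined like $\Theta$, with $\kappa$ in place of $\tilde\kappa$. By the proof of (i), $\sum_\omega\Theta_0(\omega)^{-(d-1)}\le C$, with $C$ as in the statement.

Take two exact trajectories that leave the same point of ball $i_1$ and follow $\omega=(i_1,\dots,i_\ell)$, where $\ell\ge2$. Start the sums $S^\pm$ at this point, where $\Delta q=0$. Then \eqref{form} and \eqref{growth} hold with no errors and with $\kappa$ in place of $\tilde\kappa$. Hence
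\[
(D-2R)\,|\Delta p_1|^2\,\Theta_0(\omega)^2\le S_\ell^-\le4R.
\]
Consider the invariant measure $R^{d-1}|p\cdot n|\,dn\,dp$ on collisions. The collisions that begin the itinerary $\omega$ have measure at most
\[
CR^{d-1}\big(R/(D-2R)\big)^{(d-1)/2}\,\Theta_0(\omega)^{-(d-1)}.
\]
This is summable in $\omega$. By time reversal, almost every collision thus belongs to a trajectory that comes from infinity and returns there. Moreover
\[
\iint\ell(\ell-1)\,dz\,dp\le CR^{d-1}\big(R/(D-2R)\big)^{(d-1)/2}.
\]
Expand $P\otimes P$ and $YP$ as double sums over collisions. The diagonal terms are integrals against the invariant measure. They contribute $I$ to $K$, and zero to $H$ because the integrand is odd in $n$. The last bound controls the other terms.

(iv) Let $\nu$ point from $Q_1$ to $Q_2$. If a trajectory hits both balls, then at each of its collisions a point of the other ball lies beyond the tangent plane. This forces $n\cdot\nu>0$ on ball 1 and $n\cdot\nu<0$ on ball 2. So $(P_1\cdot\nu)(P_2\cdot\nu)<0$ for these trajectories, which have positive measure by the proof of (iii). The product vanishes for all other trajectories.
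\end{proof}

We shall need two identities. For a trajectory among fixed balls with collision points $q_k$, and for a given $V$, put
\begin{equation}\label{Xi}
U_k=V_{i_k}-Aq_k,\qquad\Xi_k=\sum_{j<k}J_j\,n_j\cdot U_j+\tfrac12J_k\,n_k\cdot U_k.
\end{equation}
Reversing trajectories preserves $dz\,dp$ and reverses the order of the collisions, without changing $J_k$, $n_k$ or $q_k$. Also $\sum_jJ_jn_j\cdot U_j=P\cdot(V-AQ)-Y$. Averaging over a trajectory and its reversal gives
\begin{equation}\label{reversal}
\iint\sum_kJ_k\hat n_k\,\Xi_k\,dz\,dp=\frac{c_*}2\big[K(Q)(V-AQ)-H(Q)\big].
\end{equation}
Polar coordinates and the relation $\int(p\cdot\nu)_+\,dp=\frac{d+1}2\int(p\cdot\nu)_+^3\,dp$ give
\begin{equation}\label{const}
\gamma=\lambda c_*\frac{d+1}2\int_0^\infty r^df\,dr,\qquad\sigma^2=\lambda c_*\int_0^\infty r^{d+2}f\,dr.
\end{equation}

\section{The mean force}\label{app:mean}

Let $h=\eps^{4/3}$. For $t\le t'$ in $h\mathbb Z\cap[0,T+h]$, consider the function $\varphi$ that equals one on $[t,t']$, vanishes outside $I=[t-h,t'+h]$, and is affine on the two remaining intervals. We call these two intervals the \emph{ramps}, and we call $\varphi$ a \emph{test function}. For a trajectory with initial speed $r$ and collision times $t_k$, set
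\[
\Pi(\varphi)=-\eps r\sum_k\varphi(t_k)J_k\hat n_k,\qquad\Pi^+(\varphi)=\eps r\sum_k\varphi(t_k)J_k.
\]
Thus $\Pi(\varphi)$ is the momentum given to the particles, weighted by $\varphi$. We write $\Pi_x^{\rm tr}$ for the tracer that starts at $x$. The set $\cB$ and the function $e$ refer to the entry data of $x$. Let
\[
b(Z)=-\gamma\big[K(Q)(V-AQ)-H(Q)\big].
\]

\begin{lemma}\label{lem:mean}
Suppose that $V$ has finitely many jumps, and put
\[
m(\varphi)=\int_{z\notin\cB}\Pi_x^{\rm tr}(\varphi)\,\mu(dx).
\]
Uniformly in the path $Z$ and in $\varphi$,
\[
m(\varphi)=\Ot(|I|+\eps),\qquad m(\varphi)=\int_0^\infty\varphi(t)\,b(Z(t))\,dt+o(1),
\]
and $\int\Pi_x^{{\rm tr},+}(\varphi)\,\mu(dx)\le C|I|/\eps$.
\end{lemma}

\begin{proof}
\emph{Cancellation of the pressure.} At a collision with ball $i$, put
\[
w^*=w-\eps\big((V_i-Aq)\cdot n\big)n,\qquad r^*=|w^*|,
\]
where $w$ is the incoming value. Then $g=-w^*\cdot n$. The tracer flow preserves Lebesgue measure, so collisions of tracers are distributed according to $R^{d-1}(g/\eps)\,dt\,dn\,dw^*$.

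By Lemma~\ref{lem:speed}(i), $r^*$ is within a constant factor $C_1$ of the initial speed $r$. Also, almost every collision with $r^*\in[r_0,r_1]$ belongs to exactly one tracer, and this tracer has $r\in[r_0/C_1,C_1r_1]$. We integrate over this range of speeds.

The momentum given in a collision is $-2\eps g\,n$. The integral of $g^2G(r^*)$ over the half-space $g>0$ does not depend on $n$, and $\int n\,dn=0$. Therefore
\begin{equation}\label{pressure}
\int\sum_k\varphi(t_k)\,G(r_k^*)\,rJ_k\hat n_k\,dx=0.
\end{equation}
The same formula for the collision measure, together with $G(r)\le f(r^*/C_1)$, proves the bound on $\Pi^{{\rm tr},+}$.

\emph{Tracers with $z\in\cB$.} During $I$, a tracer has at most $1+C|I|r/\eps$ encounters. The momentum it gives is therefore $O(\eps r+|I|r^2)$ in total absolute value. Moreover $G(r_k^*)\le f(r/C_1)$. After multiplication by $\lambda$, the part of \eqref{pressure} with $z\in\cB$ is bounded by
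\[
\Ot(\eps^{-2})\int f(r/C_1)\,r\,\delta(r)^\alpha\,(\eps r+|I|r^2)\,dw=o(\eps+|I|),
\]
by \eqref{zeta}. Subtracting \eqref{pressure} from the definition of $m(\varphi)$, we get
\begin{equation}\label{mphi}
m(\varphi)=-\lambda\int_{z\notin\cB}\sum_k\varphi(t_k)\big(G(r)-G(r_k^*)\big)\,rJ_k\hat n_k\,dx+o(\eps+|I|).
\end{equation}

\emph{Reduction to thin shells.} Outside a countable set, $G(r)=\int\one_{r\le y}\,\pi(dy)$ with $\pi=-dG$. By (H1), the integrals $\int y^d\,|\pi|(dy)$ and $\int y^{d+1}|\pi|(dy)$ are bounded, and
\begin{equation}\label{pi}
\int y^{d+1}\,\pi(dy)=(d+1)\int_0^\infty r^df\,dr+o(1).
\end{equation}
Fix $y\in[r_0,r_1]$ and replace $G$ by $\one_{[0,y]}$ in \eqref{mphi}. For $z\notin\cB$ we have $|r_k^*-r|\preccurlyeq\eps$, so only speeds with $|r-y|\preccurlyeq\eps$ contribute. The entry time must be within $\Ot(\eps/y)$ of $I$. By \eqref{dx}, the integral is $\Ot(y^{d+1}|I|+\eps y^d)$. Integrating against $|\pi|$ proves the first estimate.

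\emph{The leading term.} The same bound shows that entries at time zero, and entries within $\Ot(\eps/y)$ of a ramp, contribute $o(1)$ in total. For the other entries, $\varphi(t_k)=\varphi(t_x)$.

Fix $t=t_x$ and $p$, and let $e_0(z)$ be the function of Proposition~\ref{prop:stab} for the frozen data. It does not depend on $r$, and $\int e_0\,dz\preccurlyeq\eps^{1/3}$. We may discard the set $\{e_0=1\}$ at cost $o(1)$. On its complement, tracers of all speeds have at most $C\Lambda$ collisions. Since $|\cB|\preccurlyeq\eps^{1/2}$, we may then also drop the restriction $z\notin\cB$.

For $e_0(z)<1$, the collisions of the tracer agree up to $\Ot(e_0)$ with those of the trajectory among balls fixed at $Q(t)$. During these collisions $V$ changes by $O(\eps^{1/10})$, by \eqref{modulus}. By \eqref{energy}, collision $j$ changes $|w|$ by $\eps J_jn_j\cdot U_j$ to leading order. Passing from $|w|$ to $r^*$ at collision $k$ adds $\frac12\eps J_kn_k\cdot U_k$. Hence, uniformly in $r$,
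\[
r_k^*=r+\eps\,\Xi_k+\eps\,\Ot\big(e_0(z)+\eps^{1/10}\big),
\]
where $\Xi_k$ is computed from \eqref{Xi} at $Z(t)$.

The function $\one_{r\le y}-\one_{r_k^*\le y}$ of $r$ thus equals $\one_{r\le y}-\one_{r+\eps\Xi_k\le y}$ outside a set of length $\eps\,\Ot(e_0+\eps^{1/10})$. The latter function has integral $\eps\,\Xi_k$. In the shell, $r\,dx=\eps^{-1}y^{d+1}(1+O(\eps^{1/3}))\,dt\,dz\,dp\,dr$. We conclude that
\[
m(\varphi)=-\lambda\int y^{d+1}\pi(dy)\int_0^\infty\varphi(t)\iint\sum_kJ_k\hat n_k\,\Xi_k\,dz\,dp\,dt+o(1).
\]
Here we have restored the set $\{e_0=1\}$ in the frozen integral, using the exponential tails from Appendix~\ref{app:coef}. Now apply \eqref{pi}, \eqref{reversal} and \eqref{const}.
\end{proof}

\section{The mechanical process is well-posed and regular}\label{app:reg}

\subsection{Predicted impulses}

Let $\Pi_x$ refer to the actual atom $x$. Let $\Pi_x^{\rm ref}$ refer to the reference motion for its entry data, with $\Pi_x^{\rm ref}=0$ when $e(z)=1$. The reference motion, $\cB$ and $e$ depend only on $x$ and $Z(t_x-)$, so they are predictable.

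Write $x\sim I$ if $[t_x,t_x+\eta\Lambda^2]$ meets $I$, and $x\sim\partial I$ if it meets a ramp. By Proposition~\ref{prop:stab}, for $z\notin\cB$,
\begin{equation}\label{compare}
|\Pi_x(\varphi)-\Pi_x^{\rm ref}(\varphi)|\preccurlyeq\cR_x(\varphi):=\eps r\min\Big\{1,\ e(z)\Big(\one_{x\sim I}+\frac\eta h\one_{x\sim\partial I}\Big)\Big\}.
\end{equation}
The factor $\eta/h$ accounts for the shift of the collision times. The same bound holds with $\Pi_x^{\rm tr}$ in place of $\Pi_x$, and for the versions $\Pi^+$.

From $\int e\,dz\preccurlyeq\delta(r)$ and \eqref{dx},
\begin{equation}\label{Rmean}
\begin{split}
\int\cR_x\,d\mu&\preccurlyeq\frac1\eps\int f\,r^2\delta(r)\Big(|I|+\eta+\frac{\eta^2}h\Big)dw+\int f\,r\,\delta(r)\Big(1+\frac\eta h\Big)dw\\
&\preccurlyeq\eps^{1/3-2\zeta}\big(|I|+\eps^{2/3}\big)\preccurlyeq\eps^{1/4}|I|+\eps^{1/3}.
\end{split}
\end{equation}
Similarly,
\begin{equation}\label{var}
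|\Pi_x^{\rm ref}(\varphi)|\preccurlyeq\eps r_1=\eps^{1/3},\qquad\int|\Pi_x^{\rm ref}(\varphi)|^2\,d\mu\preccurlyeq|I|+\eps.
\end{equation}

We use Bernstein's inequality for martingales~\cite{vdG}. If a real predictable integrand satisfies $|X|\le B$ and $\int X^2d\mu\le v$, with $B$ and $v$ deterministic, then
\[
\mathbb P\Big(\Big|\int X\,d(\cN-\mu)\Big|\ge y\Big)\le2\exp\Big(-\frac{y^2}{2v+2By}\Big).
\]
With $y=\Lambda^2(\sqrt v+B)$, this is smaller than any power of $\eps$. There are only $O(h^{-2})$ test functions.

Put $\cM(\varphi)=\int\Pi_x^{\rm ref}(\varphi)\,d(\cN-\mu)$, and define $\cM^+(\varphi)$ in the same way from $\Pi^+$. The event $\mathcal G$ on which the following three statements hold has probability tending to one.
\begin{enumerate}
\item[(G1)] For every test function,
\[
|\cM(\varphi)|+|\cM^+(\varphi)|\preccurlyeq|I|^{1/2}+\eps^{1/3},\qquad\int\cR_x(\varphi)\,d\cN\preccurlyeq\eps^{1/4}|I|+\eps^{1/3}.
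\]
\item[(G2)] No atom has $z\in\cB$.
\item[(G3)] At most $\eps^{-11/6}$ atoms enter during any time interval of length $\eps^{1/3}$.
\end{enumerate}
Indeed, (G1) follows from \eqref{Rmean}, \eqref{var} and $\cR_x\le\eps^{1/3}$. For (G3), the mean number of entries is $O(\eps^{-5/3})$. For (G2), the expected number of such atoms is
\[
\Ot(\eps^{-2})\int f\,r\,\delta(r)^\alpha\,dw=\Ot\big(\eps^{(4/3-2\zeta)\alpha-2}\big),
\]
which tends to zero by \eqref{zeta}.

\subsection{Collisions do not accumulate}

\begin{lemma}
On $\mathcal G$, there are finitely many collisions up to $\tau$.
\end{lemma}

\begin{proof}
Suppose not, and let $\mathcal A$ be the set of atoms with infinitely many collisions. By (G2) and Proposition~\ref{prop:stab}(a), they entered at most $\eta\Lambda^2\le\eps^{1/3}$ before $\tau$. So $|\mathcal A|\le\eps^{-11/6}$ by (G3). After discarding finitely many collisions, we may assume that only atoms of $\mathcal A$ collide, each with a single ball and staying close to it. Let $I_x>0$ be the sum of the magnitudes of the remaining impulses of $x\in\mathcal A$. It is finite by Lemma~\ref{lem:enc}.

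All velocities converge at $\tau$. For $x\in\mathcal A$, the quantity $y\cdot u$ changes sign at each of its collisions, so it tends to zero. We write \eqref{virial} in the original units, from the first remaining collision of $x$ up to $\tau$. The time integral is that of $|u|^2+y\cdot(Av-F_i/M)$, which is positive because $|u|\ge c\eps^{-2/5}$. What remains is
\[
\frac{R\,I_x}{3m}\le\frac CM\sum_{x'\in\mathcal A}I_{x'}.
\]
Summing over $x$ gives $1\le Cm|\mathcal A|\le C\eps^{1/6}$, a contradiction.
\end{proof}

\subsection{The modulus of continuity}

On $\mathcal G$ we may now use Lemma~\ref{lem:mean}. We apply \eqref{compare} to the atoms and to the tracers, and use (G1), (G2) and \eqref{Rmean}. This gives
\begin{equation}\label{decomp}
\int\Pi_x(\varphi)\,d\cN=\cM(\varphi)+m(\varphi)+\Ot\big(\eps^{1/4}|I|+\eps^{1/3}\big).
\end{equation}
Apply the same argument to $\Pi^+$ with $|I|=O(h)$. It shows that the sum of the magnitudes of all impulses in a time interval of length $h$ is $\Ot(h/\eps+\eps^{1/3})=\Ot(\eps^{1/3})$.

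So we can replace the indicator function of any subinterval of $[0,\tau]$ by a test function, with error $\Ot(\eps^{1/3})$. By \eqref{decomp}, (G1) and Lemma~\ref{lem:mean},
\[
|V(t)-V(t')|\preccurlyeq|t-t'|^{1/2}+\eps^{1/3},\qquad t,t'\le\tau.
\]
For small $\eps$ this is less than half of the bound in \eqref{modulus}. Hence, on $\mathcal G$, neither \eqref{modulus} nor an accumulation of collisions stops the process, and $\tau=T_L$. In particular, the mechanical process is well defined up to $T_L$ with probability tending to one.

\section{Convergence to the SDE}\label{app:limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define the martingale
\[
\cM_t=\int_{0<t_x\le t}\Pi_x^{\rm ref}(1)\,d(\cN-\mu).
\]
Its jumps are $\Ot(\eps^{1/3})$. We compare the reference motion with the trajectory among fixed balls, using Lemma~\ref{lem:speed}(iii) and Proposition~\ref{prop:stab}. With \eqref{dx} and \eqref{const}, this gives, uniformly,
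\[
\frac d{dt}\langle\cM\rangle_t=\lambda\int_0^\infty r^{d+2}f\,dr\iint P\otimes P\,dz\,dp+o(1)=\sigma^2K(Q(t))+o(1).
\]
The martingales $\cM$ therefore have bounded fourth moments. They are tight, and their limit points are continuous~\cite[VI.3.26 and VI.4.13]{JS}.

Let $t$ be a grid point, and let $\varphi_t$ be the test function equal to one on $[0,t]$. The integrand in $\cM(\varphi_t)-\cM_t$ is supported on entries at time zero and on entries with $x\sim[t,t+h]$. The integral of its square against $\mu$ is $\Ot(\eps)$. By Bernstein's inequality, $\cM(\varphi_t)-\cM_t=\Ot(\eps^{1/3})$ at all grid points, with probability tending to one. Combining this with \eqref{decomp} and Lemma~\ref{lem:mean}, we obtain
\begin{equation}\label{final}
\sup_{t\le\tau}\Big|MV(t)-MV(0)-\int_0^t\big(F(Q)+b(Z)\big)\,ds-\cM_t\Big|\longrightarrow0
\end{equation}
in probability.

After $\tau$ the path $Z$ is uniformly Lipschitz. So $(Z,\cM,\tau)$ is tight. Consider a limit point, denoted by the same letters. The paths $Z$ and $\cM$ are continuous. By uniform integrability and the continuity of $K$, the process $\cM$ is a martingale for the filtration of $(Z,\cM)$, with bracket $\sigma^2\int_0^tK(Q)\,ds$. The expression in \eqref{final} vanishes up to $\tau$. Moreover $\tau=T$ or $\varrho(Z(\tau))\ge L$, so that $\tau\ge T_L$. Thus $Z$ solves the martingale problem for \eqref{sde} up to $T_L$.

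For uniqueness we use the following case of Priola's theorem~\cite{Priola}. Consider
\[
dQ=V\,dt,\qquad dV=\tilde b(Z)\,dt+\tilde\sigma(Z)\,dW,
\]
where $\tilde b$ and $\tilde\sigma$ are bounded and continuous and $\tilde\sigma\tilde\sigma^T$ is uniformly positive definite. Then the associated martingale problem is well posed. (The drift $\tilde b$ can be removed by Girsanov's theorem.) By Proposition~\ref{prop:coef}(ii), the coefficients of \eqref{sde} on $\{\varrho\le L\}$ extend to coefficients of this kind. By localization~\cite[Theorem~4.6.1]{EK}, the solution stopped at $T_L$ is unique in law.

Finally, $L\mapsto T_L$ is monotone. For all but countably many $L$, it is therefore almost surely continuous at $L$ along the solution. Stopping at $T_L$ is then almost surely a continuous map of the path. For such an $L$, we apply the argument above at a level $L'>L$ and use the continuous mapping theorem.
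\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Proposition~\ref{prop:coef}(iii), $K$ and $H$ are bounded on $\cO$. The function
\[
\mathcal H=1+|Q|^2+\tfrac M2|V|^2+E(Q)
\]
has compact sublevel sets in $\cO\times\RR^{Nd}$. The generator of \eqref{sde}, applied to $\mathcal H$, is at most $C\mathcal H$. Hence the solution exists on $[0,T]$, and $\mathbb P(\sup_{[0,T]}\varrho(Z)\ge L)\to0$ as $L\to\infty$. Theorem~\ref{thm:main} now gives convergence without stopping.

As $R\to0$ with $\lambda R^{d-1}$ fixed, $\gamma$ and $\sigma$ are constant, while $K\to I$ and $H\to0$ uniformly on $\cO$. The bound on the generator is uniform in $R$. Drive \eqref{naive} with the Brownian motion of a solution of \eqref{sde}. Since $F$ is locally Lipschitz, Gronwall's lemma on sublevel sets of $\mathcal H$ shows that the difference of the two solutions tends to zero in probability.
\end{proof}

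\end{document}
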